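# A short proof of the upper bound on quantized maximal correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drach, Berg, Ordentlich and Shayevitz bounded the correlation between an $M$-level function of $X$ and an $N$-level function of $Y$ by means of the MMSE in quantizing the leading singular functions of $P_{XY}$. We give a shorter proof of their theorem. Once the cells of a quantizer are fixed, the two quantities in their duality theorem are given by the norms of an operator and of its adjoint. The Cauchy–Schwarz inequality then gives the bound. We also evaluate the bound by a single formula, without calculus, and obtain a stronger form of their isoperimetric inequality for product chains from a one-dimensional estimate.

## I. Introduction

Suppose that $(X,Y)\sim P_{XY}$, that $X$ is quantized to $M$ levels, and that $Y$ is quantized to $N$ levels. The largest possible correlation between the two outputs is the *quantized maximal correlation* $\rho_{M,N}(X;Y)$. The binary case controls how often two parties disagree on a bit. If $f(X)$ and $g(Y)$ are $\{0,1\}$-valued with means $p$ and $q$, then

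$$\Pr(f(X)\ne g(Y))\ge 2\sqrt{p(1-p)q(1-q)}\,\bigl(1-\rho_{2,2}(X;Y)\bigr).$$

Witsenhausen [2] proved this with the unrestricted maximal correlation [3] in place of $\rho_{2,2}$. That quantity tensorizes, but it ignores the loss caused by quantization. Drach, Ordentlich and Shayevitz [4] bounded this loss for Boolean functions, using the third singular value and anti-concentration. Drach, Berg, Ordentlich and Shayevitz [1, Theorem 2] then bounded $\rho_{M,N}$, for all $M$ and $N$, in terms of an MMSE. This is the main theorem of [1], and we know of no other proof of it.

The argument in [1] has three parts. A duality between projection and quantization is proved by standardizing the quantizer and optimizing over its mean, its scale, a sign and a target direction. The correlation is then estimated on two spectral subspaces. Finally, an appendix evaluates the resulting two-variable supremum by differentiation and a case analysis on the boundary.

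In this note we fix the *cells* of the quantizer and leave its levels free. The cardinality constraint becomes linear, and the duality reduces to the identity $\|T\|=\|T^*\|$. This removes the optimizations in the first part. The second part is a Cauchy–Schwarz estimate, which we keep from [1] and write as one line. A truncation of angles replaces the third part. No result of [1] is used in any proof.

The adjoint identity is the classical symmetry of the angle between two subspaces (see, e.g., [5]). It also underlies the estimation-theoretic description of maximal correlation [3], [6]. Our contribution is to apply it to each partition separately.

We also simplify and strengthen the isoperimetric inequality of [1, Theorem 8]. Here we use the known method of restricting a function to coordinate lines, which appears in the study of product graphs and chains [7]–[9]. The lower bounds on the MMSE in [1, Sections V and VI] are separate from the main theorem, and we do not reprove them.

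Section II fixes the notation. Section III proves the main theorem, its explicit form and its version for product spaces. Section IV treats Markov chains.

## II. Preliminaries

### A. Notation and definitions

Let $L_0^2(\pi)$ be the space of real, zero-mean, square-integrable functions under a law $\pi$. A function is *$M$-level* if it takes at most $M$ values. Here $2\le M\le\infty$, and $M=\infty$ means no restriction. Let $\mathcal F_M(\pi)$ be the set of unit-norm $M$-level functions in $L_0^2(\pi)$. Functions of $X$ and functions of $Y$ are both regarded as elements of $L^2(P_{XY})$, so that $\langle f,g\rangle=\mathbb E[f(X)g(Y)]$. We write $\bar x=\sqrt{1-x^2}$ for $x\in[0,1]$, and $z_+=\max\{z,0\}$.

The following definitions are those of [1].

**Definition 1.** The quantized maximal correlation is

$$\rho_{M,N}(X;Y)=\sup\{\langle f,g\rangle:\ f\in\mathcal F_M(P_X),\ g\in\mathcal F_N(P_Y)\}.$$

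**Definition 2.** Let $H\subseteq L_0^2(\pi)$ be a nonzero closed subspace, with orthogonal projection $\Pi$. Its maximal projection and its $M$-level MMSE are

$$\phi_M(H)=\sup_{f\in\mathcal F_M(\pi)}\|\Pi f\|,\qquad D_M(H)=\inf_{\substack{v\in H,\ \|v\|=1\\ q\ M\text{-level}}}\|v-q\|^2 .$$

### B. Spectral decomposition of joint distributions

As in [1], we assume that $P_{XY}$ has a *canonical system*. This consists of orthonormal bases $\{f_i\}$ of $L^2(P_X)$ and $\{g_i\}$ of $L^2(P_Y)$, padded with zeros when finite, such that

$$f_1=g_1=1,\qquad \langle f_i,g_j\rangle=\sigma_i\mathbf 1(i=j),\qquad 1=\sigma_1\ge\sigma_2\ge\cdots\ge0 .$$

Such a system exists, for instance, when the $\chi^2$-information is finite [10]. We assume $\sigma_2>0$, since otherwise all correlations vanish and there is nothing to bound.

Split $\{2,3,\dots\}$ into a set $I$ and its complement $I^*$. Let $H_X$ and $H_Y$ be the closed spans of $\{f_i\}_{i\in I}$ and $\{g_i\}_{i\in I}$, and put

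$$s=\sup_{i\in I}\sigma_i,\qquad t=\sup_{i\in I^*}\sigma_i,\qquad \sup\emptyset=0 .$$

The set $I$ is *dominant* if $\sigma_i=\sigma_2$ for some $i\in I$. In that case $t\le s$, and $H_X$ and $H_Y$ are nonzero. For $a,b\in[0,1]$, define

$$r(x,y)=s\,xy+t\,\bar x\bar y,\qquad d(a,b)=\max_{0\le x\le a,\ 0\le y\le b}r(x,y).\tag{1}$$

## III. The Upper Bound on Quantized Maximal Correlation

### A. Duality

**Theorem 1** (Duality, [1, Theorem 1]). *Every nonzero closed subspace $H\subseteq L_0^2(\pi)$ satisfies $\phi_M(H)^2=1-D_M(H)$.*

*Proof.* Given a partition into at most $M$ measurable cells, let $A$ be the orthogonal projection on $L_0^2(\pi)$ that averages a function over each cell. (For $M=\infty$, let $A$ be the identity.) As the partition varies, the unit vectors in the range of $A$ run through $\mathcal F_M(\pi)$. The best approximation to a unit vector $v\in H$ by a function constant on the cells is $Av$, with squared error $1-\|Av\|^2$. In terms of operator norms, these two facts say that

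$$\phi_M(H)=\sup_A\|\Pi A\|,\qquad 1-D_M(H)=\sup_A\|A\Pi\|^2 .$$

The operators $\Pi A$ and $A\Pi$ are adjoint, so their norms are equal. ∎

**Remark 1.** The duality holds for each partition separately, and the number of cells plays no role. Theorems 1 and 2 therefore remain true when $\rho$, $\phi$ and $D$ are defined using any other family of nontrivial partitions, such as those with bounded entropy.

### B. The bound and its explicit form

**Theorem 2** (Main theorem, [1, Theorem 2]). *Let $I$ be dominant. For all $f\in\mathcal F_M(P_X)$ and $g\in\mathcal F_N(P_Y)$,*

$$\langle f,g\rangle\le d\bigl(\phi_M(H_X),\phi_N(H_Y)\bigr)=d\Bigl(\sqrt{1-D_M(H_X)},\sqrt{1-D_N(H_Y)}\Bigr).\tag{2}$$

*Hence $\rho_{M,N}(X;Y)$ obeys the same bound.*

*Proof.* Write $f=\sum_{i\ge2}\alpha_if_i$ and $g=\sum_{i\ge2}\beta_ig_i$. Let $x\le\phi_M(H_X)$ and $y\le\phi_N(H_Y)$ be the norms of their projections onto $H_X$ and $H_Y$. By Cauchy–Schwarz and Parseval,

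$$\langle f,g\rangle=\sum_{i\ge2}\sigma_i\alpha_i\beta_i\le s\sum_{i\in I}|\alpha_i\beta_i|+t\sum_{i\in I^*}|\alpha_i\beta_i|\le s\,xy+t\,\bar x\bar y .$$

By (1), this gives the inequality in (2). The equality is Theorem 1. ∎

This completes the proof of the main theorem. To use it, one needs the value of $d$. Since $d$ is symmetric, the next lemma covers all cases.

**Lemma 1.** *If $0\le t\le s$ and $0\le a\le b\le1$, then*

$$d(a,b)^2=s^2a^2+t^2\bar a^2-\bigl(s\,a\bar b-t\,\bar ab\bigr)_+^2 .\tag{3}$$

*Proof.* Write $x=\cos\theta$, $y=\cos\eta$ and $a=\cos\theta_0$, with all angles in $[0,\pi/2]$. Then

$$2r(x,y)=(s+t)\cos(\theta-\eta)+(s-t)\cos(\theta+\eta).$$

Replace each of $\theta$ and $\eta$ by its minimum with $\theta_0$. This increases neither $|\theta-\eta|$ nor $\theta+\eta$, so it does not decrease $r$. It moves a point $(x,y)$ of the rectangle in (1) to $(a,\max\{a,y\})$, which is still in the rectangle. Hence $d(a,b)=\max_{0\le y\le b}r(a,y)$. Since $y^2+\bar y^2=1$,

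$$r(a,y)^2=s^2a^2+t^2\bar a^2-(s\,a\bar y-t\,\bar ay)^2 .\tag{4}$$

The expression in parentheses is continuous and nonincreasing in $y$, and it is nonnegative at $y=0$. Its least absolute value on $[0,b]$ is therefore the positive part of its value at $b$. ∎

By (3) and (4), $d(a,b)$ equals $\sqrt{s^2a^2+t^2\bar a^2}$ if $s\,a\bar b\le t\,\bar ab$, and equals $r(a,b)$ otherwise. Together with the symmetry of $d$, this gives the three cases of [1, Lemma 2]. In particular, for $a^2=1-D$,

$$d(a,a)=s-(s-t)D,\qquad d(a,1)^2=s^2-(s^2-t^2)D.\tag{5}$$

### C. Product space

Let $(X^n,Y^n)\sim P_{XY}^{\otimes n}$ with $n\ge2$. For i.i.d. copies $U_1,\dots,U_n$ of a zero-mean, unit-variance variable $U$, put

$$D_M^n(U)=D_M(\operatorname{span}\{U_1,\dots,U_n\}).$$

Rounding to the nearest level is optimal, so this quantity is unchanged if the quantizer sees more than $U^n$.

**Corollary 1** ([1, Corollaries 1 and 2]). *With $s=\sigma_2$ and $t=\max\{\sigma_3,\sigma_2^2\}$,*

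$$\rho_{M,N}(X^n;Y^n)\le d\Bigl(\sqrt{1-D_M^n(f_2(X))},\sqrt{1-D_N^n(g_2(Y))}\Bigr).$$

*In particular, $\rho_{M,\infty}(X^n;Y^n)^2\le s^2-(s^2-t^2)D_M^n(f_2(X))$, and symmetrically for $\rho_{\infty,N}$.*

*Proof.* The products $\prod_jf_{u_j}(X_j)$ and $\prod_jg_{u_j}(Y_j)$, for $u\in\mathbb N^n$, form a canonical system with singular values $\prod_j\sigma_{u_j}$. Let $I$ consist of the $n$ indices with one entry equal to $2$ and all other entries equal to $1$. Every other nontrivial index has an entry at least $3$ or two entries equal to $2$. Thus $I$ is dominant, with the stated $s$ and $t$. Apply Theorem 2. For the last claim, use (5) and $D_\infty^n=0$. ∎

Since $d$ is nondecreasing in both arguments, any lower bound on $D_M^n$ that is uniform in $n$ gives a dimension-free bound on $\rho_{M,N}$. This applies in particular to the lower bounds of [1].

## IV. Application to Product Markov Chains

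Let $W$ be a reversible kernel on $K$ states, with an invariant law $\mu$ of full support. Let $L=\mathrm{Id}-W$ have eigenvalues $0=\lambda_1\le\cdots\le\lambda_K$ and $\mu$-orthonormal eigenfunctions $\varphi_1=1,\varphi_2,\dots,\varphi_K$. The Cartesian product $W^{(n)}$ picks a coordinate uniformly at random and updates it by $W$. For $(X^n,Y^n)\sim\mu^{\otimes n}\times W^{(n)}$, its isoperimetric constant is

$$h(W^{(n)})=\min_F\frac{\Pr(F(X^n)\ne F(Y^n))}{\min\{p,1-p\}},$$

where $F$ ranges over nonconstant $\{0,1\}$-valued functions and $p=\mathbb E F(X^n)$.

In [1], this constant is bounded by passing to a lazy kernel, computing the spectrum of $W^{(n)}$, and estimating an $n$-fold MMSE. None of these steps is needed, because an $M$-level function is still $M$-level when all but one of its arguments are fixed.

**Theorem 3.** *Let $2\le k<K$ and $H=\operatorname{span}\{\varphi_2,\dots,\varphi_k\}$, and put*

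$$\gamma_M=\lambda_2+(\lambda_{k+1}-\lambda_2)D_M(H).$$

*For every $n\ge1$ and every $M$-level function $F$,*

$$\tfrac12\,\mathbb E\bigl(F(X^n)-F(Y^n)\bigr)^2\ge\frac{\gamma_M}{n}\operatorname{Var}F(X^n).\tag{6}$$

*In particular, $h(W^{(n)})\ge\gamma_2/n$.*

*Proof.* Let $n=1$. Constant functions satisfy (6), so we may normalize $F$ to lie in $\mathcal F_M(\mu)$. Theorem 1 gives $1-\|\Pi F\|^2\ge D_M(H)$. The left side of (6) is then

$$\langle F,LF\rangle\ge\lambda_2\|\Pi F\|^2+\lambda_{k+1}\bigl(1-\|\Pi F\|^2\bigr)\ge\gamma_M .$$

For general $n$, condition on the updated coordinate $j$ and on the values $X_{-j}$ of the other coordinates. The case $n=1$ yields

$$\tfrac12\,\mathbb E\bigl(F(X^n)-F(Y^n)\bigr)^2\ge\frac{\gamma_M}{n}\sum_{j=1}^n\mathbb E\operatorname{Var}\bigl(F(X^n)\mid X_{-j}\bigr).$$

The sum is at least $\operatorname{Var}F(X^n)$, by the Efron–Stein inequality [11]. Indeed, expand $F$ in products of the $\varphi_i$. The $j$th term collects the squared coefficients of the products that depend on coordinate $j$, so each nonconstant product is counted at least once.

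For $\{0,1\}$-valued $F$, the left side of (6) is $\frac12\Pr(F(X^n)\ne F(Y^n))$, and the variance is $p(1-p)\ge\frac12\min\{p,1-p\}$. This gives the last claim. ∎

For $n=1$, taking $k$ to be the last index with $\lambda_k=\lambda_2$ gives the quadratic-form bound of [1, Theorem 7]. (If $\lambda_K=\lambda_2$, that bound is just the spectral gap inequality.) For $k=2$, Theorem 3 gives

$$\begin{aligned} n\,h(W^{(n)})&\ge\lambda_2+(\lambda_3-\lambda_2)\,D_2^1(\varphi_2(X))\\ &\ge\lambda_2+\min\{\lambda_2,\lambda_3-\lambda_2\}\,D_2^n(\varphi_2(X)),\end{aligned}$$

because enlarging a subspace cannot increase its MMSE. The last expression is the bound of [1, Theorem 8]. Larger values of $k$ also handle a repeated second eigenvalue, which that theorem excludes.

**Example 1.** Consider the chain of [1, Example 7], given by $W(y|x)=((x+y\bmod3)+1)/6$ on $\{0,1,2\}$. Here $\mu$ is uniform, and

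$$\lambda_2=1-\tfrac{\sqrt3}{6},\qquad \lambda_3=1+\tfrac{\sqrt3}{6},\qquad \varphi_2=\Bigl(\tfrac{\sqrt3-1}{2},\,-\tfrac{\sqrt3+1}{2},\,1\Bigr).$$

The best two-level quantizer merges the two closest values of $\varphi_2$, so $D_2^1(\varphi_2(X))=(2-\sqrt3)/4$ and $\gamma_2=3/4$. Thus $h(W^{(n)})\ge0.75/n$ for every $n$, compared with about $0.722/n$ in [1] for $n>1$. The constant $3/4$ is optimal in (6), since $F(x^n)=\mathbf 1(x_1=1)$ attains equality.
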